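\documentclass[11pt]{article}
\usepackage[top=27mm,bottom=27mm,left=22mm,right=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}

\title{Extremal problems for parent-identifying hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-uniform hypergraph is $t$-parent-identifying if, whenever an $r$-set can be covered by at most $t$ edges, all such covers have an edge in common. Let $I_t(n,r)$ be the largest number of edges in such a hypergraph on $n$ vertices, and put $p=\lfloor t^2/4\rfloor+t$. Gu and Miao conjectured that $I_t(n,r)=\Theta(n^{\lceil r/p\rceil})$. The conjecture was known to hold when $p$ divides $r$ and to fail for $(t,r)=(2,4)$.

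We show that its validity changes at residues of order $t$. For $t\ge4$, it holds for every sufficiently large $r\not\equiv1,\ldots,t\pmod p$, and for most of these residues we determine the leading constant up to a factor $1+O(1/t)$. For $r>p$ with $r\equiv1,\ldots,\lfloor(t+1)/6\rfloor\pmod p$, it fails by a power of $n$, and it has counterexamples for every $t\ge2$. We also prove that $I_2(n,4)=O(n^{3/2})$, which matches the exponent of a construction of Gu and Satake, and that $I_2(n,5)$ and $I_2(n,6)$ are both $(1+o(1))n^2/20$.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is a family of $r$-element sets, called edges. Many questions about secure data distribution are Tur\'an-type problems: they ask for the largest $n$-vertex $r$-graph in which no small group of edges overlaps in a prescribed way. The first task in such a problem is to find the exponent of $n$, and the second is to find the constant in front of it.

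We consider a problem of this kind from traitor tracing \cite{CFN}. Each user receives $r$ out of $n$ keys, and a group of at most $t$ users may assemble a pirate set of $r$ keys from their own. The distributor wants to name at least one member of the group with certainty. Formally, let $t\ge2$ and let $\cF$ be an $r$-graph.
\begin{itemize}
\item A \emph{coalition} is a nonempty family of at most $t$ edges of $\cF$. It \emph{covers} a set $T$ if $T$ is contained in the union of its edges.
\item $\cF$ is \emph{$t$-parent-identifying} if, for every $r$-set $T$ covered by some coalition, there is an edge that belongs to all coalitions covering $T$.
\end{itemize}
These hypergraphs, also called parent-identifying set systems, were introduced by Collins \cite{Collins}. They are the set analogue of the codes with the identifiable parent property of Hollmann, van Lint, Linnartz and Tolhuizen \cite{HLLT}.

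Let $I_t(n,r)$ be the maximum number of edges in a $t$-parent-identifying $r$-graph on $n$ vertices. Throughout the paper,
$$p:=\lfloor t^2/4\rfloor+t.$$
We determine the order of $I_t(n,r)$ for all large $r$ outside $t$ of the $p$ residue classes modulo $p$, and show that linearly many in $t$ of the classes behave differently. We then obtain sharp results for $t=2$ and small $r$.

\subsection{The conjecture of Gu and Miao}

Improving a bound of Collins \cite{Collins}, Gu and Miao \cite{GM} proved that
\begin{equation}\label{eq:GM}
I_t(n,r)\le\binom{n}{\lceil r/p\rceil},
\end{equation}
and conjectured that this has the correct order of magnitude.

\begin{conjecture}[\cite{GM}]\label{conj}
For fixed $t$ and $r$, we have $I_t(n,r)=\Theta(n^{\lceil r/p\rceil})$.
\end{conjecture}

For $r\le p$ this is trivial, since one may take pairwise disjoint edges. Gu, Cheng, Kabatiansky and Miao \cite{GCKM} proved by a probabilistic argument that $I_t(n,r)=\Omega(n^{r/p})$, which confirms the conjecture when $p\mid r$. They also showed that $I_2(n,4)=o(n^2)$, so it cannot hold without exception. Shangguan and Tamo \cite{ST} improved the lower bound by a power of $\log n$ when $r$ and $p$ are coprime. For $r>p$ not divisible by $p$, these results leave a polynomial gap. Our first theorem closes the gap for all but $t$ residues when $r$ is large.

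\begin{theorem}\label{thm:true}
Let $t\ge4$ and $k\ge t^2/4$ be integers, and let $r=pk+j$ with $t+1\le j\le p$. Then
\begin{equation}\label{eq:lower}
I_t(n,r)\ge(1-o(1))\frac{\binom{n}{k+1}}{\binom{pk+t+1}{k+1}},
\end{equation}
and hence $I_t(n,r)=\Theta(n^{\lceil r/p\rceil})$. If moreover $j\le p-t$, then
\begin{equation}\label{eq:upper}
I_t(n,r)\le\left(\frac{t+2}{t-2}\exp\Big(\frac{24}{t}\Big)+o(1)\right)\frac{\binom{n}{k+1}}{\binom{pk+t+1}{k+1}}.
\end{equation}
\end{theorem}

The two bounds differ by a factor $1+O(1/t)$, uniformly in $k$ and $j$. The next theorem shows that a restriction of the form $j\ge ct$ is necessary.

\begin{theorem}\label{thm:false}
Let $k\ge1$ be an integer.
\begin{itemize}
\item[(i)] If $j\ge1$ and $\ell\ge2$ are integers with $(2\ell-1)j\le\lceil t/2\rceil$, then $I_t(n,pk+j)=O(n^{k+1/\ell})$.
\item[(ii)] If $t\in\{2,3\}$, then $I_t(n,pk+1)=O(n^{k+1/t})$.
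\item[(iii)] $I_4(n,9)=O(n^{3/2})$.
\end{itemize}
\end{theorem}

Conjecture~\ref{conj} predicts the exponent $k+1$ in (i) and (ii), and the exponent $2$ in (iii). Taking $\ell=2$ in (i), we obtain the following from the two theorems.

\begin{corollary}
Conjecture~\ref{conj} has a counterexample for every $t\ge2$. For $t\ge5$, the number of residue classes modulo $p$ that contain infinitely many counterexamples $r$ is at least $\lfloor(t+1)/6\rfloor$ and at most $t$.
\end{corollary}

We do not decide the conjecture for the residues $j$ with $(t+1)/6<j\le t$, apart from the cases in (ii) and (iii), and Theorem~\ref{thm:true} omits finitely many values of $r$ for each $t$.

\paragraph{Proof ideas and relation to earlier work.}
Barg, Cohen, Encheva, Kabatiansky and Z\'emor \cite{BCEKZ} observed, for codes, that a failure of parent identification is witnessed by at most $p+1$ members. The lower bounds in \cite{GCKM,ST} combine this with the fact that every vertex of the pirate set lies in two of these edges. We use more of the structure. A witness with exactly $p+1$ edges has about $t/2$ central edges, and the intersections that contribute efficiently to the pirate set attach every other edge to a single central edge. If any two edges share at most $k$ vertices, each of these attachments contributes at most $k$. The remaining contributions are small in the approximate Steiner systems of high girth constructed by Delcourt and Postle \cite{DP} and by Glock, Joos, Kim, K\"uhn and Lichev \cite{GJKKL}; see Lemma~\ref{lem:sparse}.

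The upper bounds build a witness one edge at a time, as Alon and Stav \cite{AS} and Gu and Miao \cite{GM} do. For \eqref{eq:upper}, we combine this with a count of own subsets and a matching argument, a method going back to Frankl and F\"uredi \cite{FF}. For Theorem~\ref{thm:false}, we start from several even cycles, each of which gains one vertex over a tree. The cycles are found by a path count of the type used for even cycles in graphs; see \cite{BS}.

\subsection{Coalitions of size two}

For $t=2$, the first nontrivial uniformity is $r=4$. Gu and Satake \cite{GS} proved that $I_2(n,4)\ge n^{3/2-o(1)}$, so Theorem~\ref{thm:false}(ii) shows that the exponent in this case is $3/2$. This special case of our upper bound can also be deduced from the bound of Gy\H{o}ri and Lemons \cite{GL} for hypergraphs without Berge $4$-cycles. For the next two uniformities we determine the leading constant.

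\begin{theorem}\label{thm:two}
Let $k\ge1$ and $r\in\{3k+2,3k+3\}$. Then
$$I_2(n,r)\le\frac{\binom{n}{k+1}}{\binom{3k+2}{k+1}}+O(n^{k+1/2}).$$
For $k=1$ this is asymptotically sharp: both $I_2(n,5)$ and $I_2(n,6)$ are $n^2/20+O(n^{3/2})$.
\end{theorem}

\paragraph{Organisation.}
Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:true}, \ref{thm:false} and \ref{thm:two} are proved in Sections~\ref{sec:true}, \ref{sec:false} and \ref{sec:two}.

\section{Preliminaries}\label{sec:prelim}

In asymptotic statements $n$ tends to infinity, and implied constants may depend on all other parameters. We set
$$m:=\lceil t/2\rceil+1,\qquad a:=\lfloor t/2\rfloor.$$
Then
\begin{equation}\label{eq:param}
m-1+a=t,\qquad (m-1)a=p-t,\qquad m(a+1)=p+1=\max_{s\in\mathbb Z}\,s(t+2-s).
\end{equation}
The maximum is attained only for $s\in\{\lfloor t/2\rfloor+1,\lceil t/2\rceil+1\}$. Taking $s=2$ shows that $2t\le p+1$.

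Call a vertex set $T$ \emph{untraceable} if there is a nonempty collection of coalitions that all cover $T$ and have no common edge. Subsets of untraceable sets are untraceable. Hence an $r$-graph is $t$-parent-identifying if and only if all its untraceable sets have fewer than $r$ vertices. If we add one new vertex to every edge, the largest size of an untraceable set grows by at most one. Therefore
\begin{equation}\label{eq:cone}
I_t(n+1,r+1)\ge I_t(n,r).
\end{equation}

The following description of minimal witnesses is essentially from \cite{BCEKZ}.

\begin{lemma}\label{lem:minimal}
Let $T$ be untraceable. Then for some $2\le s\le t+1$ there are coalitions $\cP_1,\ldots,\cP_s$ that cover $T$ and have no common edge, and distinct edges $B_1,\ldots,B_s$ such that $B_i\in\cP_h$ if and only if $i\ne h$.
\end{lemma}

\begin{proof}
Take a minimal collection $\cP_1,\ldots,\cP_s$ showing that $T$ is untraceable. Coalitions are nonempty, so $s\ge2$. By minimality, for each $i$ some edge $B_i$ lies in all $\cP_h$ with $h\ne i$, and it cannot lie in $\cP_i$. These edges are distinct, and $s-1\le|\cP_1|\le t$.
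\end{proof}

For a family $\cU$ of $r$-sets, define its \emph{overlap} by
$$\omega(\cU):=r|\cU|-\Big|\bigcup\cU\Big|=\sum_{v\in\bigcup\cU}(\deg_{\cU}(v)-1).$$
We need the existence of approximate Steiner systems of high girth, in the following form.

\begin{lemma}[\cite{DP,GJKKL}]\label{lem:steiner}
For fixed integers $r>K\ge2$ and $g\ge2$, there is an $n$-vertex $r$-graph with $(1-o(1))\binom nK/\binom rK$ edges in which any $e$ edges, $2\le e\le g$, span more than $e(r-K)+K$ vertices. Equivalently, any $e$ such edges have overlap at most $(e-1)K-1$.
\end{lemma}

The upper bounds use a standard deletion argument.

\begin{lemma}\label{lem:clean}
Suppose that in each edge of an $n$-vertex hypergraph some $k$-subsets are marked, and let $d\ge1$ be an integer. One can delete at most $(d-1)\binom nk$ edges so that every $k$-set is marked in none or in at least $d$ of the remaining edges.
\end{lemma}

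\begin{proof}
While some $k$-set is marked in between $1$ and $d-1$ edges, delete these edges. Each $k$-set is used at most once.
\end{proof}

Call an $r$-graph \emph{$k$-rich} if every $k$-set lies in none or in at least $p+1$ of its edges. By Lemma~\ref{lem:clean}, every $r$-graph can be made $k$-rich by deleting $O(n^k)$ edges. Deleting edges preserves the parent-identifying property.

In a $k$-rich $r$-graph we can enlarge a vertex set $T$ as follows. Let $B$ be an edge, and suppose that at most $p$ edges have been used so far. Since $|B\setminus T|\ge r-|T|$, there is a set $X\subseteq B\setminus T$ of size $\min\{k,\max\{r-|T|,0\}\}$. By richness, some unused edge $E$ contains $X$. Replace $T$ by $T\cup X$. We call this operation \emph{attaching $E$ to $B$}. Starting from a set of size $z$, after $i$ attachments we have $|T|\ge\min\{r,z+ik\}$.

\begin{lemma}\label{lem:extend}
Let $\cF$ be a $k$-rich $t$-parent-identifying $r$-graph, where $r>k\ge1$.
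\begin{itemize}
\item[(i)] If $\cB\subseteq\cF$ has $e$ edges, $1\le e\le m$, and each vertex of $T$ lies in at least two of them, then $|T|+(p+1-e)k<r$.
\item[(ii)] If two disjoint coalitions with $e$ edges in total both cover $T$, then $|T|+(2t-e)k<r$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), attach $m-e$ edges to a member of $\cB$ and add them to $\cB$. Now $\cB=\{B_1,\ldots,B_m\}$, and each vertex of $T$ still lies in two members of $\cB$. For each $i$, attach $a$ edges to $B_i$, and let $\cP_i$ consist of these edges and of $\cB\setminus\{B_i\}$. By \eqref{eq:param}, each $\cP_i$ has $t$ edges, and we have made $p+1-e$ attachments. The coalitions $\cP_i$ have no common edge. Each of them covers the final set $T$: a vertex added by an attachment to $B_i$ is covered by the attached edge in $\cP_i$, and by $B_i$ in the other coalitions. So the final set has size less than $r$, which proves (i).

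For (ii), fill each coalition up to size $t$ with edges attached to a member of the other coalition. This takes $2t-e$ attachments and gives two disjoint coalitions covering the final set.
\end{proof}

\section{Large residues}\label{sec:true}

In this section we prove Theorem~\ref{thm:true}. Write $K=k+1$ and $r_0=pk+t+1$.

\subsection{The lower bound}

The main step is to bound the size of an untraceable set in a hypergraph of high girth.

\begin{lemma}\label{lem:sparse}
Let $t\ge4$ and $k\ge1$. Suppose that any $e$ edges of a uniform hypergraph, $2\le e\le p+1$, have overlap at most $(e-1)K-1$. Then every untraceable set $T$ satisfies
$$|T|\le\max\{(p-1)K-1,\ pk+t\}.$$
\end{lemma}

\begin{proof}
Take $\cP_1,\ldots,\cP_s$ and $\cB=\{B_1,\ldots,B_s\}$ from Lemma~\ref{lem:minimal}. Put $\cU=\cP_1\cup\cdots\cup\cP_s$ and $b=t-s+1$. Each $\cP_i\setminus\cB$ has at most $b$ edges, so
\begin{equation}\label{eq:count}
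|\cU|\le s+sb=s(t+2-s)\le p+1.
\end{equation}
Every vertex of $T$ lies in at least two edges of $\cU$, since a unique edge containing it would belong to every $\cP_i$. Thus $|T|\le\omega(\cU)\le(|\cU|-1)K-1$, and we are done if $|\cU|\le p$.

Assume that $|\cU|=p+1$, so that equality holds throughout \eqref{eq:count}. Then the families $\cP_i\setminus\cB$ are pairwise disjoint, $p=s-1+sb$, and $s\ge\lfloor t/2\rfloor+1$. As $t\ge4$, it follows that
\begin{equation}\label{eq:b}
b\le\lceil t/2\rceil<2\lfloor t/2\rfloor\le2(s-1).
\end{equation}
Let $T'$ be the set of vertices of $T$ that lie in some edge of $\cB$, and let $T''=T\setminus T'$.

At most $\omega(\cB)\le(s-1)K-1$ vertices lie in two or more edges of $\cB$. A vertex of $T'$ that lies in $B_i$ and in no other edge of $\cB$ is covered by $\cP_i$, so it lies in $B_i\cap E$ for some $E\in\cP_i\setminus\cB$. There are $sb$ such pairs $(B_i,E)$, and $|B_i\cap E|\le k$ by the hypothesis with $e=2$. Therefore
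\begin{equation}\label{eq:T1}
|T'|\le(s-1)K-1+sbk=pk+s-2.
\end{equation}
A vertex of $T''$ is covered by each of the $s$ disjoint families $\cP_i\setminus\cB$, so it contributes at least $s-1$ to $\omega(\cU)$. Hence
\begin{equation}\label{eq:T2}
|T'|+(s-1)|T''|\le\omega(\cU)\le pK-1=pk+s-2+sb.
\end{equation}
Adding $s-2$ times \eqref{eq:T1} to \eqref{eq:T2} gives $(s-1)|T|\le(s-1)(pk+s-2)+sb$. By \eqref{eq:b},
$$|T|\le pk+s-2+b+\frac{b}{s-1}=pk+t-1+\frac b{s-1}<pk+t+1,$$
as required.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:true}]
Apply Lemma~\ref{lem:steiner} with uniformity $r_0$ and $g=p+1$. Since $k\ge t^2/4\ge p-t$, we have
$$(p-1)K-1=pk+p-k-2<r_0.$$
By Lemma~\ref{lem:sparse}, all untraceable sets of the resulting $r_0$-graph have fewer than $r_0$ vertices, so it is $t$-parent-identifying. This proves \eqref{eq:lower} for $j=t+1$. The other cases follow by applying \eqref{eq:cone} $j-t-1$ times. Since $\lceil r/p\rceil=K$, the bound \eqref{eq:GM} now gives $I_t(n,r)=\Theta(n^K)$.
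\end{proof}

\subsection{The upper bound}

Suppose now that $t+1\le j\le p-t=(m-1)a$. Put
$$x:=r-(m-1)k=mak+j,\qquad y:=mak+1,\qquad \theta:=\Big(1-\frac2m\Big)\frac{\binom yK}{\binom xK}.$$
Note that $\theta>0$, as $m\ge3$. A $K$-subset of an edge is an \emph{own} set if it lies in no other edge. An edge is \emph{poor} if it has fewer than $\theta\binom rK$ own sets.

\begin{lemma}\label{lem:poor}
A $k$-rich $t$-parent-identifying $r$-graph $\cF$ on $n$ vertices has $O(n^k)$ poor edges.
\end{lemma}

\begin{proof}
Suppose that there are more than $m^{r+1}\binom nk$ poor edges. By averaging, each poor edge $A$ has an $x$-subset $A_0$ that contains fewer than $\theta\binom xK=(1-2/m)\binom yK$ own sets. Split $A\setminus A_0$ into $k$-sets $A_1,\ldots,A_{m-1}$. A random partition of the vertex set shows that there are disjoint sets $V_0,\ldots,V_{m-1}$ such that more than $m\binom nk$ poor edges $A$ satisfy $A\cap V_i=A_i$ for all $i$.

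Apply Lemma~\ref{lem:clean} to these edges with $d=m$, marking $A_1,\ldots,A_{m-1}$ in $A$. Some edges remain, and among them we can choose, one after another, distinct edges $B_1,\ldots,B_m$ with
$$B_i\cap V_i=B_{i+1}\cap V_i\qquad(1\le i\le m-1).$$
Let $\cB=\{B_1,\ldots,B_m\}$, and let $Q$ be the set of vertices of $V_0$ that lie in at least two members of $\cB$. Put
$$T:=Q\cup\bigcup_{i=1}^{m-1}(B_i\cap V_i).$$
Then $|T|=(m-1)k+|Q|$, and each vertex of $T$ lies in two members of $\cB$. Lemma~\ref{lem:extend}(i) gives $pk+|Q|<r$, that is, $|Q|\le j-1$. So for each $i$ we can choose a $y$-set $U_i\subseteq(B_i\cap V_0)\setminus Q$. The only member of $\cB$ that meets $U_i$ is $B_i$.

More than a fraction $2/m$ of the $K$-subsets of $U_i$ are not own sets. Choose $\lfloor y/K\rfloor$ pairwise disjoint $K$-subsets of $U_i$ uniformly at random. Since $y/K\ge ma/2$, the expected number of them that are not own sets exceeds
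$$\frac2m\cdot\frac{ma-1}2>a-1.$$
Hence $U_i$ contains $a$ pairwise disjoint $K$-sets, each of which lies in an edge other than $B_i$, and thus in an edge outside $\cB$.

For $2\le i\le m$, add these $a$ sets to $T$, and let $\cP_i$ consist of $\cB\setminus\{B_i\}$ and of one such edge for each of the $a$ sets. Now $|T|\ge(m-1)k+(m-1)aK$. Finally, attach $a$ unused edges to $B_1$, and let $\cP_1$ consist of them and of $\cB\setminus\{B_1\}$. At most $m(a+1)=p+1$ edges are used in total.

The coalitions $\cP_1,\ldots,\cP_m$ all cover the final set $T$. They have no common edge, because $B_i\notin\cP_i$ and the edges attached to $B_1$ are not in $\cP_2$. On the other hand,
$$(m-1)k+(m-1)aK+ak=pk+(m-1)a\ge r,$$
so $|T|\ge r$. This contradicts the parent-identifying property.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:true}]
After deleting $O(n^k)$ edges, we may assume that the hypergraph is $k$-rich. Different edges have different own sets, so Lemma~\ref{lem:poor} gives
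$$I_t(n,r)\le\frac{\binom nK}{\theta\binom rK}+O(n^k).$$
It remains to estimate
$$R:=\frac{\binom{r_0}K}{\theta\binom rK}=\frac m{m-2}\prod_{i=0}^k\frac{1+\alpha_i}{1+\beta_i},\qquad\text{where }\ \alpha_i=\frac{j-1}{y-i},\quad\beta_i=\frac{j-t-1}{r_0-i}.$$
For $0\le i\le k$ we have $0\le\beta_i\le\alpha_i$. Also $y-i>(m-1)ak\ge jk$, so $\alpha_i\le1/k$. Using $r_0-y=(m-1)k+t$ and $r_0-i\ge(p-1)k\ge t^2k/4$, we get
$$\alpha_i-\beta_i=\frac{t+\alpha_i(r_0-y)}{r_0-i}\le\frac{3t}{t^2k/4}=\frac{12}{tk}.$$
Each factor in the product is at most $1+\alpha_i-\beta_i$, so the product is at most $\exp(24/t)$. Finally, $m\ge t/2+1$ implies $m/(m-2)\le(t+2)/(t-2)$. This proves \eqref{eq:upper}.
\end{proof}

\section{Small residues}\label{sec:false}

\subsection{Finding cycles}

Fix $k,\ell\ge1$. For $q\ge1$ and a vertex set $W$, a \emph{$q$-pair on $W$} consists of two disjoint nonempty families of edges with the following properties:
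\begin{itemize}
\item each family has at most $q\ell$ edges, and their total number $e$ of edges is at most $q(2\ell-1)+1$;
\item at least $(e-1)k+q$ vertices of $W$ are covered by both families.
\end{itemize}

\begin{lemma}\label{lem:cycle}
There is a constant $C$ such that the following holds for large $n$. Let $\cH$ be an $n$-vertex hypergraph with at least $Cn^{k+1/\ell}$ edges, and let $W_0,\ldots,W_\ell$ be disjoint vertex sets, each meeting every edge in exactly $k$ vertices. Then $\cH$ contains a $1$-pair on $W_0\cup\cdots\cup W_\ell$.
\end{lemma}

\begin{proof}
Let $d=\lfloor n^{1/\ell}\rfloor+1$, and mark the sets $A\cap W_h$ in each edge $A$. If $C$ is large, Lemma~\ref{lem:clean} gives a nonempty subhypergraph in which every marked set lies in at least $2\ell d$ edges. Colour its edges independently and uniformly with colours $1,\ldots,\ell$. By the Chernoff bound, a given marked set lies in fewer than $d$ edges of a given colour with probability at most $\exp(-d/4)$. So for large $n$ there is a colouring in which every marked set lies in at least $d$ edges of each colour.

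Fix a marked set $Y_0\subseteq W_0$. A \emph{path} of length $i\le\ell$ is a sequence $(A_1,\ldots,A_i)$ in which $A_h$ has colour $h$ and contains $Y_{h-1}$, where $Y_h:=A_h\cap W_h$ for $h\ge1$. Its \emph{end} is $Y_i$. There are at least $d^\ell>n$ paths of length $\ell$, so two of them have intersecting ends. Let $i\ge1$ be minimal such that two different paths $(A_1,\ldots,A_i)$ and $(A_1',\ldots,A_i')$ have intersecting ends. Define $Y_h'$ for the second path in the same way, with $Y_0'=Y_0$, and let $g<i$ be the length of the longest common initial segment of the two paths.

We have $Y_g=Y_g'$, and minimality gives $Y_h\cap Y_h'=\emptyset$ for $g<h<i$. By the choice of $g$, we have $A_{g+1}\ne A_{g+1}'$. For $g+1<h\le i$, the edges $A_h$ and $A_h'$ differ because they have different intersections with $W_{h-1}$. In view of the colours, the $2(i-g)$ edges in the cyclic sequence
$$A_{g+1},\ldots,A_i,A_i',\ldots,A_{g+1}'$$
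are distinct. Assign them alternately to two families. Both families cover $Y_g$, the sets $Y_h$ and $Y_h'$ for $g<h<i$, and a vertex of $Y_i\cap Y_i'$. These are $(2(i-g)-1)k+1$ vertices, so the two families form a $1$-pair.
\end{proof}

We gain several vertices by joining cycles along single edges.

\begin{lemma}\label{lem:cycles}
Let $q\ge1$ and $r\ge q(\ell+1)k$. An $n$-vertex $r$-graph with no $q$-pair on its vertex set has $O(n^{k+1/\ell})$ edges.
\end{lemma}

\begin{proof}
By taking a random vertex partition and keeping a constant fraction of the edges, we may assume that there are disjoint sets $W_h^c$, for $1\le c\le q$ and $0\le h\le\ell$, each meeting every edge in exactly $k$ vertices. Put $W^c=W_0^c\cup\cdots\cup W_\ell^c$. We show by induction on $c$ that, for a suitable constant $C_c$, any $C_cn^{k+1/\ell}$ edges contain a $c$-pair on $W^1\cup\cdots\cup W^c$. For $c=1$ this is Lemma~\ref{lem:cycle}.

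Let $c\ge2$. If $C_c$ is large enough, repeated use of the induction hypothesis gives at least $C_1n^{k+1/\ell}$ edge-disjoint $(c-1)$-pairs on $W^1\cup\cdots\cup W^{c-1}$. Select one edge from each. By Lemma~\ref{lem:cycle}, the selected edges contain a $1$-pair $(\cP_1,\cP_2)$ on $W^c$, with $e$ edges, say. Take $A\in\cP_1$, and let $(\cP_1',\cP_2')$ be the $(c-1)$-pair from which $A$ was selected, labelled so that $A\in\cP_1'$. Let $e'$ be its number of edges.

The two pairs share only the edge $A$. Hence $\cP_1\cup\cP_1'$ and $\cP_2\cup\cP_2'$ are disjoint. Each has at most $c\ell$ edges, and together they have $e+e'-1\le c(2\ell-1)+1$ edges. The number of vertices of $W^1\cup\cdots\cup W^c$ that they both cover is at least
$$(e-1)k+1+(e'-1)k+c-1=(e+e'-2)k+c.$$
So they form a $c$-pair.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Let $\cF$ be a $t$-parent-identifying $r$-graph, with $t$ and $r$ as in one of the three statements. We may assume that $\cF$ is $k$-rich, where $k=1$ in (iii). In each case we choose $q$ and $\ell$ with $r\ge q(\ell+1)k$ and show that $\cF$ has no $q$-pair. Lemma~\ref{lem:cycles} then gives the stated bound.

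For (i), take $q=j$. Then $q(\ell+1)\le j(2\ell-1)\le m-1\le p$. A $j$-pair has $e\le m$ edges, and at least $(e-1)k+j$ vertices lie in two of them. Since $(e-1)k+j+(p+1-e)k=r$, such a pair would contradict Lemma~\ref{lem:extend}(i).

For (ii), we have $p=2t-1\ge t+1$. Take $q=1$ and $\ell=t$. The two families of a $1$-pair are disjoint coalitions. Since $(e-1)k+1+(2t-e)k=r$, they would contradict Lemma~\ref{lem:extend}(ii).

For (iii), take $q=\ell=2$. Again the two families of a $2$-pair are disjoint coalitions, and $(e-1)+2+(8-e)=9$ would contradict Lemma~\ref{lem:extend}(ii).
\end{proof}

\section{Coalitions of size two}\label{sec:two}

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:two}]
Let $\cF$ be a $5$-graph in which any two edges share at most one vertex, and let $T$ be untraceable for $t=2$. By Lemma~\ref{lem:minimal}, $T$ is covered either by two disjoint coalitions or by all three pairs from a set of three edges. In the first case $|T|\le4$, and in the second $|T|\le3$. So $\cF$ is $2$-parent-identifying.

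Steiner systems $S(2,5,n)$ exist for all $n\equiv1,5\pmod{20}$ \cite{Hanani}. Hence $I_2(n,5)\ge n^2/20-O(n)$, and \eqref{eq:cone} gives the same bound for $I_2(n,6)$.
\end{proof}

\subsection{The upper bound}

By \eqref{eq:cone}, it suffices to treat $r=3k+3$. We first remove the large intersections.

\begin{lemma}\label{lem:large}
Let $k\ge1$. From any $2$-parent-identifying $(3k+3)$-graph $\cF$ on $n$ vertices, one can delete $O(n^{k+1/2})$ edges so that any two remaining edges share at most $k+1$ vertices.
\end{lemma}

\begin{proof}
We may assume that $\cF$ is $k$-rich. By Lemma~\ref{lem:extend}(ii) with $e=2$, any two edges share at most $k+2$ vertices. Take a maximal collection of pairwise disjoint pairs $\{A,A^*\}$ of edges with $|A\cap A^*|=k+2$. Put $d=\lceil2\sqrt n\rceil+1$. If there are at most $d\binom nk$ pairs, we delete all their edges and are done. Suppose that there are more.

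Choose one edge $A$ from each pair, and put $Y_A=A\cap A^*$ and $P_A=A\setminus A^*$. Thus $|P_A|=2k+1$. Mark all $k$-subsets of $P_A$ in $A$. By Lemma~\ref{lem:clean}, there is a nonempty family $\cG$ of chosen edges in which every marked set is marked in at least $d$ edges.

\begin{claim}\label{cl:int}
If $A,D\in\cG$ are distinct and $S\subseteq P_A\cap P_D$ is a $k$-set, then $|A\cap D|=k+2$ and $P_A\cap D=P_D\cap A=S$.
\end{claim}

Indeed, the disjoint coalitions $\{A,D^*\}$ and $\{A^*,D\}$ both cover $S\cup Y_A\cup Y_D$. This set has $3k+4-|Y_A\cap Y_D|$ vertices, so $|Y_A\cap Y_D|\ge2$. Since $|A\cap D|\le k+2$, the set $A\cap D$ equals $S\cup(Y_A\cap Y_D)$ and has size $k+2$. The claim follows.

Fix a marked set $X$. For each $A\in\cG$ with $X\subseteq P_A$, choose a $k$-set $S_A\subseteq P_A\setminus X$. For each $C\in\cG\setminus\{A\}$ with $S_A\subseteq P_C$, choose a vertex $v(A,C)\in P_C\setminus S_A$. Claim~\ref{cl:int} has three consequences:
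\begin{itemize}
\item $v(A,C)\notin A$;
\item for fixed $A$, the vertices $v(A,C)$ are distinct;
\item the sets $S_A$ are pairwise disjoint, so each $C$ occurs with at most three edges $A$, as $|P_C|<4k$.
\end{itemize}
There are at least $d(d-1)>3n$ pairs $(A,C)$, so some vertex $v$ is chosen for four of them. Among these four there are pairs $(A,C)$ and $(D,B)$ with $A\ne D$ and $C\ne B$. As $v$ lies in $B\cap C$ but not in $A\cup D$, the edges $A,B,C,D$ are distinct. The coalitions $\{A,B\}$ and $\{C,D\}$ both cover
$$(A\cap D)\cup S_A\cup S_D\cup\{v\}.$$
By Claim~\ref{cl:int}, this is a disjoint union with $(k+2)+2k+1=3k+3$ vertices, a contradiction.
\end{proof}

In the final count we show that a shared set imposes a matching restriction in all but one of the edges through it. Liu, Shangguan and Zhang \cite{LSZ} use a restriction of this form for cancellative hypergraphs.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:two}]
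Write $K=k+1$, and let $\cF$ be a $2$-parent-identifying $3K$-graph. By Lemma~\ref{lem:large}, we may assume that any two edges share at most $K$ vertices. Call a $K$-set \emph{shared} if it lies in at least two edges. Say that an edge $A$ \emph{claims} a $K$-set $S\subseteq A$ if either $S$ is not shared or $A\setminus S$ contains a shared $K$-set.

No set is claimed twice. Suppose that $A$ and $B$ both claim $S$. Then $S$ is shared, $A\cap B=S$, and there are shared sets $S_A\subseteq A\setminus B$ and $S_B\subseteq B\setminus A$. Take edges $C\supseteq S_A$ and $D\supseteq S_B$ with $C\ne A$ and $D\ne B$. Then $C,D\notin\{A,B\}$. Let $T=S\cup S_A\cup S_B$, a set of size $3K$. If $C\ne D$, then $T$ is covered by the disjoint coalitions $\{A,D\}$ and $\{B,C\}$. If $C=D$, then it is covered by all three pairs from $\{A,B,C\}$. In both cases $T$ is untraceable, a contradiction.

A $K$-subset of $A$ that is not claimed by $A$ is shared and meets every shared $K$-subset of $A$. So these sets form an intersecting family, and by the Erd\H{o}s--Ko--Rado theorem \cite{EKR} there are at most $\binom{3K-1}{K-1}$ of them. Every edge therefore claims at least
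$$\binom{3K}K-\binom{3K-1}{K-1}=\binom{3K-1}K$$
sets. Hence $|\cF|\le\binom nK/\binom{3K-1}K$, which completes the proof.
\end{proof}

\end{document}
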